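# Joint moments of q-TASEPs at arbitrary space-time points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Corwin gave nested contour integrals for the joint q-moments of the Poisson, geometric and Bernoulli q-TASEPs at a single time, started from the step configuration. We give contour integrals for the joint q-moments at any finite set of space-time points, from any initial configuration. The result also covers the q-Hahn TASEP and the inhomogeneous higher spin exclusion process. It determines all finite-dimensional distributions of these processes, including those along time-like paths. For two points the integrands can be fully factorized.

## 1. Known results and what is new

Put $Q_n(t)=q^{x_n(t)+n}$, where $x_n(t)$ is the position of particle $n$. The main theorem of [BC] (Theorem 2.1) writes $\mathbb E\prod_i Q_{n_i}(t)$ as a nested contour integral for the three q-TASEPs with step initial data. To my knowledge, the strongest later results are the following.

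* **More general models, one time.** The formula holds for the q-Hahn TASEP [C] and for stochastic higher spin vertex models [CP, BP].
* **General initial data, one time.** This follows from spectral theory [BCPS, BP, WW].
* **Space-like paths.** Here later times are paired with smaller labels. Moment formulas are known in this geometry, even for colored models [BW, BK].
* **Special time-like paths.** Orr and Petrov [OP] obtained joint moments along special time-like paths of a mixed geometric/Bernoulli q-TASEP, by coupling them to a single time slice of a vertex model. They wrote: "Such formulas for joint q-moments along general time-like paths presently seem out of reach" [OP, §1.2].
* **An extreme particle of ASEP.** Petrov [P], following an observation of Corwin and Liu, expressed certain multi-time probabilities, such as the two-time law of the first particle, using an Izergin–Korepin determinant.
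* **The determinantal case $q=0$.** General multi-time distributions are known [BL, JR, L].

Theorem 1 below computes
$$\mathbb E\prod_{\ell=1}^M Q_{m_\ell}(t_\ell)^{r_\ell}$$
for every $q\in(0,1)$, with no restriction on the labels, times, powers or initial configuration. In particular, it supplies the formulas that [OP] left open.

By duality, any such moment can be written as a sum over intermediate configurations of a dual particle system, and the size of that sum grows with the labels. Our formula keeps the essential feature of [BC]: the number of integrals and their dimension depend only on the powers $r_\ell$, while labels and times enter only through functions of one variable.

Theorem 2 removes the determinant from the two-point formula, and Corollary 3 gives the multi-time probabilities. I do not obtain a multi-time Fredholm determinant or large-time asymptotics.

The new mechanism is in Section 6. Sections 3 and 4 adapt the standard duality method of [BCS, BC, Pov, C, CP]. The placement of contours is modelled on [L]. Izergin–Korepin determinants with some arguments shifted also appear in Bethe ansatz scalar products [BPRS].

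## 2. Models and results

Fix $q\in(0,1)$. We use $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$ and $[k]!=(q;q)_k/(1-q)^k$, and write $\binom ys_q$ for the q-binomial coefficient. For every integer $x$, $\binom x2=x(x-1)/2$.

### 2.1 The dynamics

Fix $a_1,\dots,a_N>0$ and $b_1,\dots,b_N\ge0$ with $a_ib_j<1$ for all $i,j$. Put $\nu_i=a_ib_i$ and $b_{N+1}=b_N$. **The three q-TASEPs of [BC] are the case $b_i\equiv0$.**

A configuration is $x_1>\dots>x_N$ in $\mathbb Z$. Its gaps are $g_i=x_{i-1}-x_i-1$, with $g_1=\infty$. We set $Q_0=0$, so that $Q_{i-1}=q^{g_i}Q_i$. Define
$$p_{\mu,\nu}(s\mid y)=\binom ys_q\frac{(\mu;q)_{y-s}}{(\nu;q)_y}\prod_{i=0}^{s-1}(\mu-\nu q^i)\qquad(0\le s\le y),$$
extended by zero to other $s$, and by a limit to $y=\infty$.

There are three kinds of moves. Each has a *symbol* $\gamma(z)$.

**(P) Poisson move**, allowed if all $b_i=0$. For a duration $\tau$, particle $i$ jumps right by one at rate $a_i(1-q^{g_i})$. The symbol is $e^{(q-1)\tau z}$.

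**(H) q-Hahn move**, allowed if all $b_i$ equal a common value $b$. Take $\alpha\ge b$ with all $a_i\alpha<1$. Independently and in parallel, particle $i$ jumps by $s$ with probability $p_{a_i\alpha,\nu_i}(s\mid g_i)$. The symbol is $(1-\alpha z)/(1-bz)$. For $b=0$ this is the geometric q-TASEP.

**(V) Vertex move**, always allowed. Take $\beta>0$ and update particles in the order $1,\dots,N$. With $g_i$ the gap before the move, particle $i$ jumps by one with probability
$$\frac{a_i\beta+\nu_iq^{g_i}}{1+a_i\beta}\ \text{ if particle $i-1$ has just jumped},\qquad \frac{a_i\beta(1-q^{g_i})}{1+a_i\beta}\ \text{ otherwise.}$$
The symbol is $(1+q\beta z)/(1+\beta z)$. The gaps evolve by the stochastic higher spin six vertex weights. For $b_i\equiv0$ this is the Bernoulli q-TASEP.

Run any deterministic sequence of allowed moves, each with its own parameter. Let $x(t)$ be the configuration after $t$ moves, and let $\Gamma_t(z)$ be the product of their symbols. Poisson moves can be subdivided, so arbitrary real observation times are included. For the processes of [BC], $\Gamma_t(z)$ is their $f_t(qz)/f_t(z)$.

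### 2.2 The ingredients

**One-variable functions.** For $0\le n\le N$ put
$$\varphi_n(z)=\prod_{i=1}^n\frac{1-b_iz}{1-z/a_i},\qquad \psi_n(z)=\frac1{(1-b_{n+1}z)\,\varphi_n(z)}.$$
All $\psi_n$ and all symbols are holomorphic in $\Omega=\{0<\operatorname{Re}z<1/\max_i b_i\}$, where $1/0=\infty$.

**Contours.** A positively oriented circle is *admissible* if it lies in $\Omega$, has its centre on the real axis, and encloses every $a_i$. Write $C\succ C'$ if $C$ encloses both $C'$ and $qC'$. A *chain* is a sequence $C_1\succ C_2\succ\cdots$ of admissible circles.

If the real diameters of $C,C'$ are $[l,r]$ and $[l',r']$, then $C\succ C'$ means $l<ql'$ and $r>r'$. Thus chains of any given length form a nonempty convex family, and the integrals below do not depend on the choice of chain. Put
$$\omega_k(z)=(-1)^kq^{\binom k2}\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}\prod_{A=1}^k\frac{dz_A}{2\pi\mathrm i\,z_A}.$$

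**The initial data function.** Let $d_i(y)=\prod_{s=0}^{y-1}\big(Q_{i+1}(0)-q^{-s}Q_i(0)\big)$. For a word $u\in\{0,\dots,N-1\}^k$, let $d(u)=\prod_i d_i(\#\{A:u_A=i\})$. Define
$$\Phi(z_1,\dots,z_k)=\sum_u d(u)\prod_{A,B:\ u_A>u_B}\frac{z_A-qz_B}{q(z_A-z_B)}\prod_{A=1}^k\psi_{u_A}(z_A).\tag{1}$$
For step initial data $x_i(0)=-i$, only $u=0$ contributes and $\Phi=\prod_A(1-b_1z_A)^{-1}$. For the three q-TASEPs this equals $1$.

**The kernel.** Let $z,w\in\mathbb C^k$ and $0\le j\le k$. Set
$$(e_A(v),h_A(v))=\begin{cases}(z_A-v,\ z_A-qv),&A\le j,\\ (v-z_A,\ v-qz_A),&A>j,\end{cases}$$
$$\Delta_j(z)=\prod_{A<B\le j}(z_B-z_A)\prod_{j<A<B}(z_B-z_A)\prod_{A\le j<B}(z_A-qz_B),$$
and
$$K_j(z\mid w)=\frac{(-1)^kq^{-\binom k2}\,w_1\cdots w_k}{[j]!\,[k-j]!}\;\frac{\prod_{A,B}h_A(w_B)}{\Delta_j(z)\prod_{A<B}(w_A-w_B)}\;\det\left[\frac1{e_A(w_B)h_A(w_B)}\right]_{A,B=1}^k.\tag{2}$$
Up to a constant, the determinant is the Izergin–Korepin determinant in the variables $(z_1,\dots,z_j,qz_{j+1},\dots,qz_k)$ and $w$.

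### 2.3 Results

Fix times $0\le t_1\le\dots\le t_M$, **arbitrary** labels $m_1,\dots,m_M\in\{1,\dots,N\}$, and integers $r_1,\dots,r_M\ge1$. Put
$$k_\ell=r_\ell+\dots+r_M,\qquad F_\ell(z)=\varphi_{m_\ell}(z)\Gamma_{t_\ell}(z),\qquad F_0=1.$$
Level $\ell$ has variables $z^\ell=(z^\ell_1,\dots,z^\ell_{k_\ell})$. For $\ell<M$ and $0\le j_\ell\le k_{\ell+1}$, let $\hat z^\ell\in\mathbb C^{k_{\ell+1}}$ be $z^\ell$ with entries $j_\ell+1,\dots,j_\ell+r_\ell$ deleted.

Order all the variables as follows. Start with the list $z^1$. Then, for $\ell=1,\dots,M-1$, insert the list $z^{\ell+1}$ immediately after $z^\ell_{j_\ell+r_\ell}$.

**Theorem 1.** *For every initial configuration and every sequence of allowed moves,*
$$
\begin{aligned}
\mathbb E\prod_{\ell=1}^M q^{\,r_\ell(x_{m_\ell}(t_\ell)+m_\ell)}
=\sum_{j_1=0}^{k_2}\cdots\sum_{j_{M-1}=0}^{k_M}\oint\!\cdots\!\oint\ &\Phi(z^1)\prod_{\ell=1}^M\Bigg(\omega_{k_\ell}(z^\ell)\prod_{A=1}^{k_\ell}\frac{F_\ell(z^\ell_A)}{F_{\ell-1}(z^\ell_A)}\Bigg)\\
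&\times\prod_{\ell=1}^{M-1}\Bigg(K_{j_\ell}(\hat z^\ell\mid z^{\ell+1})\prod_{B=1}^{k_{\ell+1}}\frac{1-b_{m_\ell+1}\hat z^\ell_B}{1-b_{m_\ell+1}z^{\ell+1}_B}\Bigg).
\end{aligned}\tag{3}
$$
*In each term the variables, in the order just described, run over a chain.*

For the three q-TASEPs the last product over $B$ equals $1$. For random initial data with $\mathbb E\,Q_N(0)^{k_1}<\infty$, replace $\Phi$ by its expectation.

**Theorem 2.** *In (3), the last kernel $K_{j_{M-1}}$ may be replaced by $\widetilde K_{j_{M-1}}$, where $k=r_M$ and*
$$\widetilde K_j(z\mid w)=\sum_{i=0}^k\frac{(-1)^{i+j}q^{\binom{i+j-k}2-\binom k2}}{(q;q)_j(q;q)_{k-j}}\binom ki_q\prod_{\substack{A>j\\B\le i}}\frac{w_B-qz_A}{w_B-z_A}\prod_{\substack{A\le j\\B>i}}\frac{z_A-qw_B}{z_A-w_B}.$$
*In particular, for step initial data, a joint moment at any two space-time points is a sum of $(r_2+1)^2$ integrals with fully factorized integrands.*

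**Corollary 3.** *Let $\eta_\ell=x_{m_\ell}(t_\ell)-x_{m_\ell}(0)$ and $\mathcal M(r)=\mathbb E\prod_\ell q^{r_\ell\eta_\ell}$. Thus $\mathcal M(r)$ is (3) divided by $\prod_\ell Q_{m_\ell}(0)^{r_\ell}$, with the points having $r_\ell=0$ omitted. For $s\in\mathbb Z_{\ge0}^M$ put*
$$\mathcal B(s)=\sum_{0\le r\le s}\mathcal M(r)\prod_\ell\frac{(-1)^{r_\ell}q^{\binom{r_\ell}2-r_\ell(s_\ell-1)}}{(q;q)_{r_\ell}(q;q)_{s_\ell-r_\ell}}.$$
*Then for $y\in\mathbb Z_{\ge0}^M$,*
$$\mathbb P(\eta=y)=\sum_{s\ge y}\mathcal B(s)\prod_\ell(-1)^{s_\ell-y_\ell}q^{\binom{s_\ell-y_\ell}2}\binom{s_\ell}{y_\ell}_q.$$
*The term indexed by $s$ has absolute value at most $(q;q)_\infty^{-2M}\prod_\ell q^{\binom{s_\ell-y_\ell}2}$, uniformly in the labels and times.*

**Example.** Take any of the three q-TASEPs with step initial data. For $t_1\le t_2$ and any $m_1,m_2$, the two terms of (3) can be moved to the same contours $z_1\succ w\succ z_2$. Their sum is
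$$\mathbb E\,Q_{m_1}(t_1)Q_{m_2}(t_2)=\frac q{(2\pi\mathrm i)^3}\oint\!\!\oint\!\!\oint\frac{(z_1-z_2)^2\,F_1(z_1)F_1(z_2)}{(z_1-qz_2)(z_1-w)(w-z_2)}\,\frac{F_2(w)}{F_1(w)}\,\frac{dz_1\,dw\,dz_2}{z_1z_2}.$$

## 3. Nested integrals

For a chain $C_1\succ\dots\succ C_k$, write $\langle H\rangle=\oint_{C_1}\cdots\oint_{C_k}H\,\omega_k$. For an interval $J\subset\{1,\dots,k\}$ define the symmetrizer
$$\mathcal S_JH=\frac1{[\,|J|\,]!}\sum_{\sigma\in\mathfrak S(J)}\sigma\Bigg(H\prod_{A<B\text{ in }J}\frac{z_B-qz_A}{z_B-z_A}\Bigg).$$
It commutes with multiplication by functions symmetric in the variables $z_J=(z_A)_{A\in J}$.

**Lemma 4.** *Let $H$ be holomorphic on $U^k$, where $U$ is an open set containing the closed region between $C_1$ and $C_k$.*

(a) *If $H$ is symmetric in $z_i,z_{i+1}$, then $\langle(z_i-qz_{i+1})H\rangle=0$.*

(b) *Let $H$ be symmetric in $z_J$, with $|J|=y$. Let $P(z_J)$ be a polynomial of degree at most one in each variable. Then $\langle PH\rangle$ depends on $P$ only through the one-variable polynomial $P(q^{y-1}v,\dots,qv,v)$.*

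(c) $\langle\mathcal S_JH\rangle=\langle H\rangle$.

*Proof.* (a) The pole at $z_i=qz_{i+1}$ is cancelled. Among the other poles in $z_i$, the points $qz_B$ with $B>i+1$ lie inside $C_{i+1}$. The points $0$ and $z_A/q$ with $A<i$ lie outside $C_i$. So $C_i$ can be shrunk to $C_{i+1}$, and then the integrand is antisymmetric in $z_i,z_{i+1}$.

(b) Suppose a monomial of $P$ contains $z_i$ but not $z_{i+1}$, where $i,i+1\in J$. By (a) we may replace $z_i$ by $qz_{i+1}$. This does not change the stated specialization. Repeating, we reduce $P$ to a linear combination of the products of the last $s$ variables, $0\le s\le y$. The specialization determines the coefficients of that combination.

(c) Let $s_i$ exchange $z_i$ and $z_{i+1}$. The Demazure–Lusztig operators
$$T_iH=qH+(z_i-qz_{i+1})\frac{H-s_iH}{z_{i+1}-z_i}$$
satisfy the braid relations, so $T_\sigma$ is defined for each permutation $\sigma$. The classical formula for the Hecke symmetrizer [M, §5.5] states that
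$$\sum_{\sigma\in\mathfrak S(J)}T_\sigma=[\,|J|\,]!\ \mathcal S_J.$$
The divided difference in $T_iH$ is holomorphic on $U^k$ and symmetric in $z_i,z_{i+1}$. Hence $\langle T_iH\rangle=q\langle H\rangle$ by (a). Now use $\sum_\sigma q^{\operatorname{inv}\sigma}=[\,|J|\,]!$. ∎

Let $W_k=\{n:N\ge n_1\ge\dots\ge n_k\ge1\}$, and write $\mathbf Q_n=\prod_AQ_{n_A}$.

Let $D$ be either $\Omega$ or the open disc bounded by an admissible circle, and assume it contains a chain of length $k$. Denote by $\mathcal G_k(D)$ the symmetric holomorphic functions on $D^k$. For $G\in\mathcal G_k(D)$ put
$$I[G](n)=\Big\langle G(z)\prod_A\varphi_{n_A}(z_A)\Big\rangle.$$
If $n_k=0$, the $z_k$-integral vanishes. This matches the convention $Q_0=0$.

We will represent the vector $n\mapsto\mathbb E[X\mathbf Q_n(t)]$, where $X$ is a product of earlier observations, as a sum of vectors $I[G]$. The next three sections treat time evolution, initial data, and multiplication by a new observation.

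## 4. Time evolution

We use two known identities. The first is [C, Proposition 1.2]: for $0\le\nu\le\mu<1$, $y\in\mathbb Z_{\ge0}$ and $g\in\mathbb Z_{\ge0}\cup\{\infty\}$,
$$\sum_jp_{\mu,\nu}(j\mid g)\,q^{jy}=\sum_sp_{\mu,\nu}(s\mid y)\,q^{sg}.\tag{4}$$
For $g=\infty$ only $s=0$ contributes. For finite $g$ both sides are polynomials in $\mu$, so (4) holds for all $\mu$.

The second is
$$(\mu v;q)_y=\sum_{s=0}^yp_{\mu,\nu}(s\mid y)\,(v;q)_s\,(\nu vq^s;q)_{y-s}.\tag{5}$$
Indeed, the right side equals
$$\frac{(\nu v;q)_y(\mu;q)_y}{(\nu;q)_y}\ {}_3\phi_2\!\left(q^{-y},\nu/\mu,v;\ \nu v,q^{1-y}/\mu;\ q,q\right),$$
and (5) is the q-Pfaff–Saalschütz sum [GR, §1.7].

**Proposition 5.** *For each allowed move, with symbol $\gamma$, there is a matrix $\mathsf T$ on $W_k$ with the following properties. Primes on $Q$ denote values after the move.*

(i) $\mathbb E[\mathbf Q'_n\mid\text{past}]=\sum_{n'}\mathsf T(n,n')\mathbf Q_{n'}$.

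(ii) $I\big[G\prod_A\gamma(z_A)\big]=\mathsf T\,I[G]$ *for all $G\in\mathcal G_k(D)$.*

*Proof.* Let $y_i$ be the multiplicity of $i$ in $n$. Call the interval $\{A:n_A=i\}$ the $i$-th cluster.

**Move (P).** The generator sends $\mathbf Q_n$ to
$$\sum_ia_i(1-q^{y_i})(\mathbf Q_{n^{(i)}}-\mathbf Q_n)=:(\mathsf L\mathbf Q)_n,$$
where $n^{(i)}$ lowers the last entry of the $i$-th cluster by one. The rates are bounded and the $Q_i$ are nonincreasing in time. So (i) holds with $\mathsf T=e^{\tau\mathsf L}$.

Differentiating $I[Ge^{(q-1)\tau\sum z_A}](n)$ in $\tau$ inserts the factor $(q-1)\sum z_A$. By Lemma 4(b), the $i$-th cluster contributes $-(1-q^{y_i})$ times its last variable. Since $-z\varphi_i=a_i(\varphi_{i-1}-\varphi_i)$, the derivative is given by $\mathsf L$. This proves (ii).

**An auxiliary matrix.** For real $c$ define $\mathsf A_c$ by the polynomial identity
$$(\mathsf A_c\mathbf Q)_n=\prod_{i=1}^N\sum_sp_{a_ic,\nu_i}(s\mid y_i)\,Q_i^{y_i-s}Q_{i-1}^s.$$
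We claim that
$$\Big\langle G\prod_A\frac{1-cz_A}{1-b_{n_A}z_A}\varphi_{n_A}(z_A)\Big\rangle=(\mathsf A_cI[G])(n).\tag{6}$$
By Lemma 4(b) and (5), the product of $1-cz_A$ over the $i$-th cluster may be replaced by
$$\sum_sp_{a_ic,\nu_i}(s\mid y_i)\prod_{\text{first }y_i-s}(1-b_iz_A)\prod_{\text{last }s}(1-z_A/a_i).$$
In the $s$-th term, the first $y_i-s$ variables then carry $\varphi_i$ and the last $s$ carry $\varphi_{i-1}$. The indices remain weakly decreasing. Doing this for each cluster proves (6).

**Move (H).** Take $\mathsf T=\mathsf A_\alpha$. Then (ii) is (6), and (i) follows from (4) and the independence of the jumps.

**Move (V).** The matrix $\mathsf A_{-\beta}$ is triangular with positive diagonal. Take $\mathsf T=\mathsf A_{-\beta}^{-1}\mathsf A_{-q\beta}$. Since $(1+\beta z)\gamma(z)=1+q\beta z$, two applications of (6) give (ii).

For (i), fix $i$ and put $\mu=-a_i\beta$, $\nu=\nu_i$, $y=y_i$, $g=g_i$. Abbreviate $p_\mu=p_{\mu,\nu}$. Condition on the past and on the jumps of particles $1,\dots,i-1$. It suffices to show that under this conditioning
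$$\mathbb E\sum_sp_\mu(s\mid y)(Q_i')^{y-s}(Q_{i-1}')^s=\sum_sp_{q\mu}(s\mid y)Q_i^{y-s}Q_{i-1}^s.\tag{7}$$
Indeed, applying (7) for $i=N,\dots,1$ gives $\mathbb E[\mathsf A_{-\beta}\mathbf Q'\mid\text{past}]=\mathsf A_{-q\beta}\mathbf Q$.

For $i=1$, (7) is the identity $(\mu;q)_y(1-\mu q^y)/(1-\mu)=(q\mu;q)_y$.

For $i>1$, let $\epsilon,\epsilon'\in\{0,1\}$ be the jumps of particles $i-1$ and $i$. By (4), the random sum in (7) equals $Q_i^y\sum_jp_\mu(j-\epsilon'\mid g+\epsilon-\epsilon')q^{jy}$. The right side equals $Q_i^y\sum_jp_{q\mu}(j\mid g)q^{jy}$. So the cases $\epsilon=0$ and $\epsilon=1$ follow respectively from
$$
\begin{aligned}
(1-\mu)p_{q\mu}(j\mid g)&=(1-\mu q^g)\,p_\mu(j\mid g)-\mu(1-q^g)\,p_\mu(j-1\mid g-1),\\
(1-\mu)p_{q\mu}(j\mid g)&=(1-\nu q^g)\,p_\mu(j\mid g+1)+(\nu q^g-\mu)\,p_\mu(j-1\mid g).
\end{aligned}
$$
These are immediate for $j=0$ and $j=g+1$. For $1\le j\le g$, cancelling common factors reduces them to
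$$
\begin{aligned}
(\mu q^j-\nu q^{j-1})(1-\mu q^{g-j})&=(1-\mu q^g)(\mu-\nu q^{j-1})-\mu(1-q^j)(1-\nu q^{g-1}),\\
(\mu q^j-\nu q^{j-1})(1-q^{g+1-j})&=(\mu-\nu q^{j-1})(1-q^{g+1})+(\nu q^g-\mu)(1-q^j).
\end{aligned}
$$
Both follow by expanding. ∎

## 5. Initial data

Call a function *exterior* if it is rational, vanishes at infinity, and has poles only among the $a_i$. Call it *interior* if it is holomorphic in $\Omega$. From the definitions,
$$\varphi_n\psi_m\text{ is exterior if }n>m,\qquad\varphi_n\psi_m\text{ is interior if }n\le m.\tag{8}$$

**Proposition 6.** *We have $\Phi\in\mathcal G_k(\Omega)$, and $I[\Phi](n)=\mathbf Q_n(0)$ for all $n\in W_k$.*

*Proof.* The sum (1) is symmetric. Multiplied by $\prod_{A<B}(z_A-z_B)$, it is holomorphic and antisymmetric. Hence its poles on the diagonals are removable.

Fix a word $u$. Write $\omega_k=\prod_{A<B}\frac{q(z_A-z_B)}{z_A-qz_B}\prod_A\frac{-dz_A}{2\pi\mathrm i z_A}$. In the $u$-term of $I[\Phi](n)$, a pair $A<B$ contributes
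$$1\ \text{ if }u_A>u_B,\qquad\frac{q(z_A-z_B)}{z_A-qz_B}\ \text{ if }u_A=u_B,\qquad\frac{qz_A-z_B}{z_A-qz_B}\ \text{ if }u_A<u_B.$$

Suppose $u_A\ge n_A$ for some $A$, and take the largest such $A$. For $B>A$ we have $u_B<n_B\le n_A\le u_A$, so there is no pole at $z_A=qz_B$. By (8), the $z_A$-integral vanishes.

Otherwise every $\varphi_{n_A}\psi_{u_A}$ is exterior and equals $1$ at $0$. Expand the contours of $z_1,z_2,\dots$ to infinity in turn. Each crosses only the pole at $0$. At $z_A=0$ the three pair factors equal $1$, $1$ and $q^{-1}$. Therefore
$$I[\Phi](n)=\sum_{u:\ 0\le u_A<n_A}q^{-\#\{A<B:\ u_A<u_B\}}\,d(u).\tag{9}$$

We show that this sum equals $\mathbf Q_n(0)$ by induction on $n_1$, allowing zero entries and all $k\ge0$. For $k=0$ both sides are $1$. If $k\ge1$ and $n_1=0$, both are $0$.

Let $n_1=m\ge1$ have multiplicity $y$. The letter $m-1$ can occur only in the first $y$ positions of $u$. Summing its contribution to the power of $q$ over all placements of $s$ copies gives $\binom ys_{1/q}$. Deleting these copies leaves the sum (9) for the sequence consisting of $y-s$ entries $m-1$ followed by $n_{y+1},\dots,n_k$. By induction, with all $Q$'s evaluated at time $0$, (9) equals
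$$\prod_{A>y}Q_{n_A}\ \sum_{s=0}^y\binom ys_{1/q}Q_{m-1}^{y-s}\prod_{i=0}^{s-1}(Q_m-q^{-i}Q_{m-1}).$$
The last sum is $Q_m^y$, by the Newton expansion $X^y=\sum_s\binom ys_\rho Y^{y-s}\prod_{i=0}^{s-1}(X-\rho^iY)$ with $\rho=1/q$. ∎

## 6. Inserting an observation

Multiplying $\mathbf Q_n$ by $Q_m^r$ inserts $r$ copies of $m$ into the ordered sequence $n$. Along a space-like path the new entries always go at the front. In general their position depends on $n$, which is why the one-time formula does not extend directly. The following many-body Cauchy formula detects that position.

**Lemma 7.** *Let $w$ run over a chain $C_1\succ\dots\succ C_k$. Let $z_1,\dots,z_k\in\Omega\setminus\{a_1,\dots,a_N\}$ satisfy $\Delta_j(z)\ne0$, with $z_1,\dots,z_j$ outside $C_1$ and the rest inside $C_k$. If $f_1,\dots,f_i$ are exterior and $f_{i+1},\dots,f_k$ are interior, then*
$$\Big\langle K_j(z\mid w)\prod_Bf_B(w_B)\Big\rangle_w=\mathbf 1_{i=j}\ \mathcal S_{[1,j]}\mathcal S_{[j+1,k]}\prod_Bf_B(z_B).$$

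*Proof.* Expand the determinant in (2). The left side becomes
$$\frac1{[j]!\,[k-j]!\,\Delta_j(z)}\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\,J_\sigma,$$
where
$$J_\sigma=\oint\!\cdots\!\oint\frac1{\prod_{A<B}(w_A-qw_B)}\prod_B\frac{f_B(w_B)\prod_{A\ne\sigma(B)}h_A(w_B)}{e_{\sigma(B)}(w_B)}\,\frac{dw_B}{2\pi\mathrm i}.$$

*First shrink the contours of $w_k,w_{k-1},\dots,w_{i+1}$, in this order.* The only possible pole of $w_k$ inside $C_k$ is $z_{\sigma(k)}$. So $J_\sigma=0$ unless $\sigma(k)>j$. In that case take the residue at $w_k=z_{\sigma(k)}$. For each $A<k$, the denominator $w_A-qw_k$ becomes $h_{\sigma(k)}(w_A)$ and cancels against the numerator. No new pole appears, so the argument repeats. Thus $J_\sigma=0$ unless $\sigma(B)>j$ for all $B>i$.

*Then expand the contours of $w_1,\dots,w_i$, in this order.* Apart from $f_B$, the integrand has degree $(k-1)-1-(k-1)=-1$ in $w_B$. Since $f_B$ is exterior, there is no residue at infinity. The only possible pole of $w_1$ outside $C_1$ is $z_{\sigma(1)}$. So $J_\sigma=0$ unless $\sigma(1)\le j$. In that case the integration removes the factor $1/(z_{\sigma(1)}-w_1)$ and sets $w_1=z_{\sigma(1)}$, with sign $+$. Each remaining denominator $w_1-qw_B$ becomes $h_{\sigma(1)}(w_B)$ and cancels. Repeating, $J_\sigma=0$ unless $\sigma(B)\le j$ for all $B\le i$.

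The two conditions force $i=j$ and $\sigma\in\mathfrak S_j\times\mathfrak S_{k-j}$. For such $\sigma$,
$$
\begin{aligned}
J_\sigma&=\frac{\prod_{A\ne B}h_A(z_B)}{\prod_{A<B}(z_{\sigma(A)}-qz_{\sigma(B)})}\prod_Bf_B(z_{\sigma(B)})\\
&=\prod_{A\le j<B}(z_A-qz_B)\prod_{\substack{A<B\le j\\ \text{or }j<A<B}}(z_{\sigma(B)}-qz_{\sigma(A)})\prod_Bf_B(z_{\sigma(B)}).
\end{aligned}
$$
Multiplying by $\operatorname{sgn}(\sigma)/\Delta_j(z)$ and summing gives the two symmetrizers. ∎

To iterate this formula we also need the singularities of the kernel.

**Lemma 8.** *The kernel is symmetric in $w$ and has the form*
$$K_j(z\mid w)=\frac{w_1\cdots w_k\,P(z,w)}{\prod_{A,B}e_A(w_B)},$$
*where $P$ is a polynomial of degree at most $k-1$ in each $w_B$. Hence, for distinct $z_A$,*
$$K_j(z\mid w)=w_1\sum_{A=1}^k\frac{R_A(z;w_2,\dots,w_k)}{w_1-z_A}.\tag{10}$$
*For $A>j$,*
$$R_A=R_A^\circ\prod_{\substack{A'>j\\A'\ne A}}\frac{z_A-qz_{A'}}{z_A-z_{A'}}\prod_{B\ge2}\frac{w_B-qz_A}{w_B-z_A},\tag{11}$$
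*where $R_A^\circ$ does not depend on $z_A$.*

*Proof.* The determinant in (2), multiplied by $\prod_{A,B}e_A(w_B)h_A(w_B)$, is a polynomial. It is antisymmetric in $w$ and has degree at most $2k-2$ in each $w_B$.

It vanishes when two $z$'s in the same group coincide, since two rows are then equal. It also vanishes when $z_A=qz_B$ with $A\le j<B$, since then $e_Ah_A=q\,e_Bh_B$ and two rows are proportional. So it is divisible by $\Delta_j(z)\prod_{A<B}(w_A-w_B)$. This proves the first claim, and (10) is the partial fraction expansion.

Take the residue of $K_j/w_1$ at $w_1=z_A$, using (2). The complementary minor does not involve $z_A$. Up to sign, the factors that do involve it are
$$\frac{\prod_{B\ge2}(w_B-qz_A)}{\prod_{B\ge2}(z_A-w_B)}\cdot\frac{\prod_{A'\le j}(z_{A'}-qz_A)\prod_{A'>j,\,A'\ne A}(z_A-qz_{A'})}{\prod_{A'\le j}(z_{A'}-qz_A)\prod_{A'>j,\,A'\ne A}(z_A-z_{A'})}.$$
This gives (11). ∎

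Now fix $k,r\ge1$, a label $m$, an integer $0\le j\le k$, and $G\in\mathcal G_{k+r}(D)$. Take a chain $C_1\succ\dots\succ C_{k+r}$ in $D$ into which $k$ further circles can be inserted immediately after $C_{j+r}$.

Let $D'$ be the open disc bounded by $C_{j+r}$. Let $U$ be $D'$ minus the closed disc bounded by $C_{j+r+1}$, with $U=D'$ if $j=k$. Let $\hat z$ be $z$ with entries $j+1,\dots,j+r$ deleted. For $w\in U^k$ define
$$(\mathcal R_{m,r,j}G)(w)=\Bigg\langle G(z)\prod_{A=j+1}^{j+r}\varphi_m(z_A)\ K_j(\hat z\mid w)\prod_{B=1}^k\frac{\psi_m(w_B)}{\psi_m(\hat z_B)}\Bigg\rangle_z.\tag{12}$$

**Proposition 9.** *The function $\mathcal R_{m,r,j}G$ extends to an element of $\mathcal G_k(D')$. For $n\in W_k$,*
$$I[\mathcal R_{m,r,j}G](n)=\mathbf 1\big\{\#\{B:n_B>m\}=j\big\}\ I[G](n\cup m^r),\tag{13}$$
*where $n\cup m^r\in W_{k+r}$ is obtained by inserting $r$ copies of $m$ into $n$.*

*Proof.* **Holomorphic extension.** By Lemma 8, the function (12) is symmetric and holomorphic on $U^k$. Fix $w_2,\dots,w_k\in U$ and substitute (10). The terms with $A\le j$ are holomorphic for $w_1\in D'$, because $\hat z_A$ lies outside $D'$.

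In a term with $A>j$, put $\zeta=\hat z_A$ and write
$$\frac{\psi_m(w_1)}{\psi_m(\zeta)(w_1-\zeta)}=\frac{\psi_m(w_1)-\psi_m(\zeta)}{\psi_m(\zeta)(w_1-\zeta)}+\frac1{w_1-\zeta}.$$
The first summand is holomorphic for $w_1\in\Omega$. The second contributes zero when $w_1\in U$, because its integrand has no pole in $\zeta$ inside the $\zeta$-contour:

* The factor $1/\psi_m(\zeta)$ is absent, and $G$ is holomorphic.
* The poles $\zeta=q\hat z_{A'}$ of $\omega_{k+r}$, with $A'>A$, are cancelled by the numerator of (11).
* The poles $\zeta=\hat z_{A'}$ of (11) are cancelled by the numerator of $\omega_{k+r}$.
* The remaining poles are at $0$, at the $w_B$, and at $q^{-1}$ times an earlier $z$-variable. All lie outside the contour.

So (12) extends holomorphically to $D'$ in any one variable while the others stay in $U$. Take a circle in $U$ close to $\partial D'$ and apply Cauchy's formula on it in each variable in turn. The resulting $k$-fold Cauchy integral is holomorphic inside the circle in all variables and agrees there with (12). Letting the circle approach $\partial D'$ gives a symmetric holomorphic extension to $(D')^k$.

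**The identity.** Compute $I[\mathcal R_{m,r,j}G](n)$ on the $k$ inserted circles, and integrate over $w$ first. Apply Lemma 7 with $f_B=\varphi_{n_B}\psi_m$. By (8), the result vanishes unless exactly $j$ entries of $n$ exceed $m$.

In that case the symmetric factor $\prod_B\psi_m(\hat z_B)$ passes through the symmetrizers and cancels. We obtain
$$\Bigg\langle\mathcal S_{[1,j]}\,\mathcal S_{[j+r+1,k+r]}\Big(G(z)\prod_{A\le j}\varphi_{n_A}(z_A)\prod_{A=j+1}^{j+r}\varphi_m(z_A)\prod_{A>j}\varphi_{n_A}(z_{A+r})\Big)\Bigg\rangle.$$
Lemma 4(c) removes both symmetrizers. The indices of the $\varphi$'s are weakly decreasing, so this is $I[G](n\cup m^r)$. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

Define recursively
$$G^1=\Phi\prod_A\Gamma_{t_1}(z_A),\qquad G^{\ell+1}_{j_1,\dots,j_\ell}(w)=\big(\mathcal R_{m_\ell,r_\ell,j_\ell}G^\ell_{j_1,\dots,j_{\ell-1}}\big)(w)\prod_B\frac{\Gamma_{t_{\ell+1}}(w_B)}{\Gamma_{t_\ell}(w_B)}.$$
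The last ratio is a product of symbols, so it is holomorphic in $\Omega$.

At each level choose the circles with room after every one of them for all later levels. This can be done by selecting them sparsely from one sufficiently long chain. By Propositions 6 and 9, each $G^\ell$ is symmetric and holomorphic on the corresponding product domain.

Put $X_\ell=\prod_{i<\ell}Q_{m_i}(t_i)^{r_i}$. We claim that for all $n\in W_{k_\ell}$,
$$\sum_{j_1,\dots,j_{\ell-1}}I\big[G^\ell_{j_1,\dots,j_{\ell-1}}\big](n)=\mathbb E\big[X_\ell\,\mathbf Q_n(t_\ell)\big].\tag{14}$$
For $\ell=1$ this follows from Propositions 5 and 6.

Assume (14) for $\ell$, and let $n\in W_{k_{\ell+1}}$. Exactly one value of $j_\ell$ contributes in (13), so
$$\sum_{j_1,\dots,j_\ell}I\big[\mathcal R_{m_\ell,r_\ell,j_\ell}G^\ell_{j_1,\dots,j_{\ell-1}}\big](n)=\mathbb E\big[X_{\ell+1}\mathbf Q_n(t_\ell)\big].$$
Apply to both sides the matrices $\mathsf T$ of the moves between $t_\ell$ and $t_{\ell+1}$. On the left, Proposition 5(ii) produces $G^{\ell+1}$. On the right, $X_{\ell+1}$ is determined by the history up to $t_\ell$, so Proposition 5(i) gives $\mathbb E[X_{\ell+1}\mathbf Q_n(t_{\ell+1})]$. This proves (14).

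Take $\ell=M$ and $n=(m_M,\dots,m_M)$ in (14). The right side is the desired moment. On the left, the contours of each level lie in the region $U$ of the previous level, so we may substitute (12) repeatedly. Using $1/\psi_m(z)=(1-b_{m+1}z)\varphi_m(z)$, the one-variable factors combine into those of (3). ∎

**Remark (recovering the known formulas).** Suppose $m_1\ge\dots\ge m_M$. Then $F_{\ell+1}/F_\ell$ is interior for every $\ell\ge1$. Integrate the levels $M,\dots,2$ in turn, using Lemmas 7 and 4(c). Only $j_1=\dots=j_{M-1}=0$ survives, and (3) becomes
$$\Big\langle\Phi(z)\prod_AF_{\ell(A)}(z_A)\Big\rangle,$$
where the first $r_1$ variables have $\ell(A)=1$, the next $r_2$ have $\ell(A)=2$, and so on. This is the space-like formula. For equal times, step initial data and $b_i\equiv0$, it is [BC, Theorem 2.1].

### Proof of Theorem 2

We expand the determinant over subsets, as in [KN]. Put $\xi=(z_1,\dots,z_j,qz_{j+1},\dots,qz_k)$ and $l=k-j$. Then
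$$w_1\cdots w_k\det\left[\frac1{e_A(w_B)h_A(w_B)}\right]=\frac{q^l}{(1-q)^k}\det\left[\frac1{\xi_A-w_B}-\frac1{\xi_A-qw_B}\right]$$
and
$$\prod_{A<B}(\xi_B-\xi_A)=(-1)^{jl}q^{\binom l2}\Delta_j(z).$$
Expand by columns, letting $E$ be the set of columns in which the second term is chosen. Evaluate each resulting determinant by Cauchy's formula
$$\det\left[\frac1{\xi_A-v_B}\right]=\frac{\prod_{A<B}(\xi_B-\xi_A)(v_A-v_B)}{\prod_{A,B}(\xi_A-v_B)},$$
with $v_B=qw_B$ for $B\in E$ and $v_B=w_B$ otherwise. Since $\binom{l+1}2+\binom i2-li=\binom{i-l}2$, this gives
$$K_j(z\mid w)=\sum_{E\subset\{1,\dots,k\}}\frac{(-1)^{|E|+j}q^{\binom{|E|-l}2-\binom k2}}{(q;q)_j(q;q)_l}\ H_E\prod_{B\in E,\ B'\notin E}\frac{w_{B'}-qw_B}{w_{B'}-w_B},$$
where
$$H_E=\prod_{A>j,\ B\in E}\frac{w_B-qz_A}{w_B-z_A}\prod_{A\le j,\ B\notin E}\frac{z_A-qw_B}{z_A-w_B}.$$

The function $H_{\{1,\dots,i\}}$ is symmetric in $w_1,\dots,w_i$ and in $w_{i+1},\dots,w_k$. Also $\mathcal S_J1=1$, by the Hecke symmetrizer formula. With the symmetrizer acting on $w$, it follows that
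$$\sum_{|E|=i}H_E\prod_{B\in E,\ B'\notin E}\frac{w_{B'}-qw_B}{w_{B'}-w_B}=\binom ki_q\,\mathcal S_{[1,k]}H_{\{1,\dots,i\}}.$$
Hence $K_j=\mathcal S_{[1,k]}\widetilde K_j$.

Now take $w=z^M$ in (3). Apart from $\omega_k(w)$, all other factors are symmetric in $w$. They and $\widetilde K_j$ are holomorphic near the closed region between the first and last $w$-contours. Lemma 4(c) removes the symmetrizer. ∎

### Proof of Corollary 3

For integers $\eta,s\ge0$ we have $\binom\eta s_q=(q^{\eta-s+1};q)_s/(q;q)_s$. Expanding by the finite q-binomial theorem shows that $\mathcal B(s)=\mathbb E\prod_\ell\binom{\eta_\ell}{s_\ell}_q$. For $\eta\ge y$, the same theorem gives
$$\sum_{s\ge y}(-1)^{s-y}q^{\binom{s-y}2}\binom sy_q\binom\eta s_q=\binom\eta y_q(1;q)_{\eta-y}=\mathbf 1_{\eta=y}.$$
For $\eta<y$ the sum is zero. Multiply these identities over $\ell$ and take expectations. Every q-binomial coefficient lies in $[0,(q;q)_\infty^{-1}]$. This gives the stated bound and justifies exchanging the sum and the expectation. ∎
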